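\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\M{\mathcal{M}}
\def\sing{\mathcal{V}}
\def\gen{\mathcal{G}}
\def\nbd{\mathcal{N}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\ee{\varepsilon}
\def\mm{\mathbf{m}}
\def\nn{\mathbf{n}}
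\def\rr{\mathbf{r}}
\def\uu{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\ww{\mathbf{w}}
\def\xx{\mathbf{x}}
\def\yy{\mathbf{y}}
\def\zz{\mathbf{z}}
\def\hL{\widehat{\Lambda}}
\def\Kstr{K^{\mathrm{str}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A sharp Morse lemma at infinity for analytic combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
The coefficients of a rational function $P/Q$ are governed by a nonproper
height function on the complement of $\{Q=0\}$ in the complex torus.
Baryshnikov, Melczer and Pemantle gave a sufficient condition for Morse
deformations to exist in this setting. We give a necessary and sufficient
one. For every $Q$ and every real direction we define a finite set of
heights, without using a stratification, and show that the topology of the
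sublevel sets changes at these heights and at no others. The exponential
growth rate of the coefficients is always one of these heights or $-\infty$.
When the pole variety is smooth, the rate equals the minimax height of the
Cauchy torus, and it is computable in every rational direction.

\section{Introduction}

\subsection{Motivation from analytic combinatorics}

Let $F=P/Q$ be a rational function of $d$ variables with a convergent Laurent
expansion $\sum_\nn a_\nn\zz^\nn$. Analytic combinatorics in several
variables (ACSV, see~\cite{PWM}) estimates the coefficients by means of the
formula
\begin{equation}\label{eq:cauchy}
a_\nn=\frac{1}{(2\pi i)^d}\int_T \zz^{-\nn}F(\zz)\,\frac{d\zz}{\zz},
\end{equation}
where $T$ is a torus in the domain of convergence. Write
$\C_*=\C\setminus\{0\}$, let $\sing$ be the zero set of $Q$ in $\C_*^d$, and
put $\M=\C_*^d\setminus\sing$. We may replace $T$ by any homologous cycle in
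$\M$. When $\nn$ is nearly parallel to a real vector $\rr$, the size of the
integrand is controlled by the \emph{height function}
\[
h(\zz)=h_\rr(\zz)=-\sum_{j=1}^d r_j\log|z_j| .
\]
One therefore lowers the cycle as far as it will go, and integrates near the
places where it is caught. Since $h$ is not proper, it may be caught at
infinity. Two questions arise.
\begin{enumerate}[(I)]
\item At exactly which heights is the descent of chains obstructed?
\item Is the lowest height to which $T$ can be moved the true exponential
growth rate of $a_\nn$, or only an upper bound for it?
\end{enumerate}

\subsection{Previous work}

Baryshnikov, Melczer and Pemantle~\cite{BMP} start from a Whitney
stratification of $\sing$ and attach to it a set of stationary values, affine
and at infinity. Their main theorem says that
$\M_{\le b}\cong\M_{\le a}$, and likewise for each stratum, if $[a,b]$
contains no stationary value. It also says that chains can be lowered past a
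stationary value, outside small neighborhoods of the stationary points,
provided these points are affine and finite in number. They deduce that the
growth rate is at most the largest stationary value, when there are finitely
many. They leave open whether a stationary value at infinity can be spurious,
and how to find the heights when $\rr$ is irrational. Gillen~\cite{Gillen}
asks whether every stationary point at infinity has a finite height, and
proves this under a genericity assumption on $Q$. The general isotopy theorems
for nonproper maps~\cite{Rabier,DJ} also give sufficient conditions only.

Our answer to~(I) draws on the geometry of closed subvarieties of tori. On a
smooth one, a generic monomial has as many critical points as the signed Euler
characteristic~\cite{FK,Huh}. Liu, Maxim and Wang~\cite{LMW} recover this by
nonproper circle-valued Morse theory, and our Lemma~\ref{lem:slab} adapts
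their approach to the region between two level sets of $h$. Sattelberger and
van der Veer~\cite[Section~2]{SV} show by a residue computation that critical
points escape to infinity only for exponents in certain rational hyperplanes.
We use the same computation in Lemma~\ref{lem:compact}(i). That an Euler
characteristic can detect all bifurcation values is classical for polynomials
in two variables~\cite{HL}. For algebraic families of subvarieties of tori, the
locus where the Euler characteristic jumps is studied in~\cite{Esterov,MH}.
Matsubara-Heo~\cite{MH} identifies it with the singular locus of a
hypergeometric system and leaves open its relation to the bifurcation locus.

As for~(II), the rate can be determined effectively for smooth curves in two
variables~\cite{DHP}, and in more variables under hypotheses of minimality and
nondegeneracy~\cite{MS}. At a singular point of $\sing$, the expected
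contribution can vanish because of a lacuna~\cite{BMPlac}. Our lower bound for
the rate follows an idea of Atiyah, Bott and G{\aa}rding~\cite{ABG}, who used
Grothendieck's de Rham theorem to show that a lacuna shared by all powers of a
hyperbolic operator must have a topological cause.

\subsection{Present work}

We embed $\M$ in $\C_*^{d+1}$ as the graph of $Q$. This sends the whole pole
variety to infinity and leaves one smooth variety, with no strata. Its
asymptotic critical values form a set $K(\rr)$. The following results hold in
every real direction, with no hypothesis at infinity.
\begin{enumerate}[(i)]
\item $K(\rr)$ is finite and is contained in the set of stationary values
of~\cite{BMP}. It can be read from the leading terms of finitely many Puiseux
series. Every stationary point at infinity has finite height.
\item The topology of the sublevel sets changes at $c$ if and only if
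$c\in K(\rr)$, and the change is visible in $H_d$ (Theorem~\ref{th:main}). In
particular, when $\sing$ is smooth, none of the stationary values
of~\cite{BMP} is spurious.
\item Attachments at the heights in $K(\rr)$ generate $H_d(\M)$ modulo cycles
of arbitrarily low height (Theorem~\ref{th:attach}).
\item The growth rate always lies in $K(\rr)\cup\{-\infty\}$. It equals the
minimax height of $T$ if $\sing$ is smooth, or if $F=Q_0^{-k}$ with $Q_0$
arbitrary and $k\ge d-1$ (Theorem~\ref{th:rate}).
\end{enumerate}
The equality in~(iv) is false for general $F$ (Example~\ref{eg:product}). For
an arbitrary $F$ with singular $\sing$ we obtain a finite list of candidates
for the rate, but no algorithm to choose among them. We also do not evaluate
the integrals over attachments at infinity.

Section~\ref{sec:results} contains the definitions and statements.
Section~\ref{sec:comp} treats computation and Section~\ref{sec:ex} gives
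examples. The topological results are proved in Section~\ref{sec:proof} and
the results on growth rates in Section~\ref{sec:rate}.

\section{Definitions and results}\label{sec:results}

\subsection{Stationary sequences and stationary values}

From now on $P$ and $Q$ are nonzero coprime Laurent polynomials and
$\rr\in\R^d\setminus\{0\}$. We call $Q$ \emph{full} if its Newton polytope has
dimension $d$. A monomial change of variables reduces any $Q$ to a full
polynomial in possibly fewer variables. We write
$\theta_j=z_j\,\partial/\partial z_j$ and
$\theta Q=(\theta_1Q,\dots,\theta_dQ)$. Norms are Euclidean, the dot product
is bilinear, and tori carry the flat metric $\sum_j|dz_j/z_j|^2$. Homology has
integer coefficients unless others are shown. We put
$\M_{<t}=\{\zz\in\M:h(\zz)<t\}$ and define $\M_{\le t}$ similarly.

For $(\yy,s)\in\C^d\times\C$, the critical points of the multivalued function
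$\zz^\yy Q^s$ are the solutions of
\begin{equation}\label{eq:stat}
\yy\,Q(\zz)+s\,\theta Q(\zz)=0,\qquad \zz\in\M .
\end{equation}

\begin{definition}[stationary values]
A \emph{stationary sequence} in direction $\rr$ is a sequence
$(\zz_k,\yy_k,s_k)$ of solutions of~\eqref{eq:stat} with
$(\yy_k,s_k)\to(\rr,0)$. The set $K(\rr)$ consists of the finite limits of
$h_\rr(\zz_k)$ along such sequences.

Let $\Lambda_0$ be the set of $(\zz,\yy)\in\C_*^d\times\C^d$ such that
$(\zz,\yy,0)$ is a limit of solutions of~\eqref{eq:stat}. We call $\zz$ an
\emph{affine stationary point} if $(\zz,\rr)\in\Lambda_0$.
\end{definition}

Affine stationary points lie on $\sing$, and their heights belong to $K(\rr)$.

\begin{proposition}[structure of the stationary values]\label{pr:values}
\leavevmode
\begin{enumerate}[(i)]
\item Heights are bounded along every stationary sequence. The set $K(\rr)$
is finite, and $\{(\rr,c):c\in K(\rr)\}$ is closed in
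$(\R^d\setminus\{0\})\times\R$.
\item Let $Q$ be full. There is an integer $\nu\ge1$ such that the parameters
$(\yy,s)$ for which~\eqref{eq:stat} has exactly $\nu$ solutions, all
nondegenerate, form a dense Zariski open set $\gen$. As $(\yy,s)\to(\rr,0)$ in
$\gen$, the heights of these solutions, in decreasing order, converge to
numbers
\[
c_1(\rr)\ge\dots\ge c_\nu(\rr).
\]
These are continuous functions of $\rr$, and
$K(\rr)=\{c_1(\rr),\dots,c_\nu(\rr)\}$.
\end{enumerate}
\end{proposition}

To compare with~\cite{BMP}, fix a complex algebraic Whitney stratification of
$(\C_*^d,\sing)$. A \emph{witness} is a sequence $(\zz_k,\yy_k)$ such that the
$\zz_k$ lie in one stratum $\Sigma$, the form $\yy_k\cdot d\log\zz$ vanishes on
$T_{\zz_k}\Sigma$, and $\yy_k\to\rr$. Let $\Kstr(\rr)$ be the set of finite
limits of $h_\rr(\zz_k)$ along witnesses. Let $K_\infty(\rr)$ be the subset
obtained from witnesses that leave every compact subset of $\C_*^d$. These are
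the stationary values of~\cite{BMP} and their stationary values at infinity.

\begin{proposition}[comparison with stratified values]\label{pr:compare}
\leavevmode
\begin{enumerate}[(i)]
\item Heights are bounded along every witness, and $\Kstr(\rr)$ is finite.
\item $K(\rr)\subseteq\Kstr(\rr)$, and every affine stationary point is a
critical point of $h$ on its stratum. If $c\notin K_\infty(\rr)$, then every
stationary sequence with heights tending to $c$ stays in a compact subset of
$\C_*^d$.
\item If $\sing$ is smooth and is stratified by its components, then
$K(\rr)=\Kstr(\rr)$.
\end{enumerate}
\end{proposition}

\subsection{Main topological results}

For $\delta>0$, let $\cU_\delta$ be the set of $\zz\in\M$ that
solve~\eqref{eq:stat} for some $(\yy,s)$ with $|(\yy,s)-(\rr,0)|<\delta$.
Define
\[
\nbd_\delta(c)=\{\zz\in\M:\ |h(\zz)-c|<\delta,\ \dist(\zz,\cU_\delta)<\delta\}.
\]
This set plays the part of a small neighborhood of the stationary points of
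height $c$, including those at infinity.

\begin{theorem}[sharp Morse deformation]\label{th:main}
Fix any $Q$, any real $\rr\neq0$, and real numbers $a<b$.
\begin{enumerate}[(i)]
\item The following are equivalent.
\begin{enumerate}[(a)]
\item $K(\rr)\cap[a,b)=\emptyset$.
\item $h:\M\to\R$ is a trivial smooth fibration over an open interval
containing $[a,b)$.
\item The inclusion $\M_{<a}\subseteq\M_{<b}$ is a homotopy equivalence.
\item $H_d(\M_{<b},\M_{<a})=0$.
\end{enumerate}
\item If $Q$ is full, then
\[
\chi(\M_{<b})=(-1)^d\,\#\{j:c_j(\rr)<b\},\qquad
\rank H_d(\M_{<b},\M_{<a})\ge\#\{j:a\le c_j(\rr)<b\}.
\]
\item Suppose $K(\rr)\cap[a,b]=\{c\}$ with $a<c<b$. For every $\delta>0$, the
space $\M_{\le b}$ can be deformed within itself, without increasing heights,
into $\M_{<c}\cup\nbd_\delta(c)$.
\end{enumerate}
\end{theorem}

This contains the main theorem of~\cite{BMP} for $\M$. Indeed, if $[a,b]$
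misses $\Kstr(\rr)$ then it misses $K(\rr)$, and (i) gives
$\M_{\le b}\cong\M_{\le a}$. If $c\notin K_\infty(\rr)$, then by
Proposition~\ref{pr:compare}(ii) the set $\nbd_\delta(c)$ lies, for small
$\delta$, in any given neighborhood of the affine stationary points of height
$c$. Letting $b\to\infty$ in~(ii) recovers the formula $\nu=(-1)^d\chi(\M)$
of~\cite{FK,Huh}. Proposition~\ref{pr:compare}(iii) gives the following
converse to the theorem of~\cite{BMP}.

\begin{corollary}[no spurious values]\label{cor:spurious}
Let $\sing$ be smooth and stratified by its components. For every
$c\in\Kstr(\rr)$, affine or at infinity, and every $\ee>0$, we have
$H_d(\M_{<c+\ee},\M_{<c-\ee})\neq0$.
\end{corollary}

\begin{remark}
We prove (i) and (ii) for every smooth irreducible closed subvariety of a torus
that is not invariant under a one-parameter subgroup, with its dimension in
place of $d$. Subject to the same condition, they therefore apply to a smooth
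irreducible $\sing$. They also apply to any stratum that is the complement of
a hypersurface $\{g=0\}$ in a closed subvariety, embedded as the graph of $g$.
We claim no converse for other strata.
\end{remark}

We shall need a theorem of Andreotti and Narasimhan~\cite{AN}: if $Y'$ is a
Stein open Runge subset of a Stein manifold $Y$ of dimension $d$, then
$H_k(Y,Y')=0$ for $k>d$ and $H_d(Y,Y')$ is torsion free. Open sublevel sets of
a smooth plurisubharmonic function on a Stein manifold are Stein and Runge.
Hence for $a<b\le\infty$,
\begin{equation}\label{eq:AN}
H_{d+1}(\M_{<b},\M_{<a})=0,\qquad H_d(\M_{<b},\M_{<a})\text{ is torsion free.}
\end{equation}

\begin{theorem}[attachments generate homology in every direction]\label{th:attach}
Let $t_1>\dots>t_q$ be the elements of $K(\rr)$ and put $t_0=\infty$. The maps
$H_d(\M_{<t_j})\to H_d(\M)$ are injective. Each group
$G_j=H_d(\M_{<t_{j-1}})/H_d(\M_{<t_j})$ is free of finite rank. For every
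$\delta>0$ it has a basis of cycles supported in
$\M_{<t_j}\cup\nbd_\delta(t_j)$. Moreover
\[
H_d(\M)\cong H_d(\M_{<t_q})\oplus G_1\oplus\dots\oplus G_q,
\]
and classes in the first summand have representatives of arbitrarily low height.
\end{theorem}

\begin{proof}
By~\eqref{eq:AN}, the maps are injective and $G_j$ embeds in a torsion free
group. Sublevel sets have finite homotopy type (Section~\ref{ss:end}), so $G_j$
is free of finite rank and the filtration splits. The statements about supports
follow from parts~(i) and~(iii) of Theorem~\ref{th:main}.
\end{proof}

\subsection{Exponential rates}

Define the \emph{exponential rate} and the \emph{minimax height} by
\[
\beta(\rr)=\limsup_{\lambda\to\infty,\ \nn/\lambda\to\rr}\frac{\log|a_\nn|}{\lambda},
\qquad
\tau(\rr)=\inf\{t: T\text{ is homologous in $\M$ to a cycle in }\M_{<t}\}.
\]
Here $\lambda$ is real. For $\rr$ of unit $\ell^1$ norm, $\beta(\rr)$ is the
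quantity bounded from above in~\cite{BMP}.

Let $\cR$ be the ring of Laurent polynomials, let $\cA=\cR[1/Q]$, and let $\cD$
be the ring of differential operators generated by $\cR$ and the $\theta_j$. We
say that $F$ \emph{generates} if $\cD F=\cA$.

\begin{theorem}[the exponential rate]\label{th:rate}
Fix a Laurent expansion of $F=P/Q$ and any real $\rr\ne0$.
\begin{enumerate}[(i)]
\item $\beta(\rr)\le\tau(\rr)$, and both belong to $K(\rr)\cup\{-\infty\}$.
\item If $F$ generates, then $\beta(\rr)=\tau(\rr)$. If in addition $\rr$ is a
primitive integer vector, then
\[
\tau(\rr)=\sup_{\mm\in\Z^d}\ \limsup_{k\to\infty}\frac1k\log|a_{k\rr+\mm}| .
\]
\item $F$ generates whenever $\sing$ is smooth. It also generates whenever
$F=Q_0^{-k}$ for a Laurent polynomial $Q_0$ and an integer $k\ge\max(1,d-1)$.
\end{enumerate}
\end{theorem}

Thus, for smooth $\sing$, the Morse-theoretic upper bound is attained whatever
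the numerator. This includes the cases where the stationary points are
degenerate, are not isolated, or lie at infinity.

\section{Computation of stationary values}\label{sec:comp}

\subsubsection*{Computing the heights}

Let $Q$ be full. Solving~\eqref{eq:stat} with indeterminate parameters gives
$\nu$. Counting solutions then tests membership in $\gen$, so we can find by
trial an integer vector $\uu$ for which the line $(\rr,0)+\ee\uu$ meets $\gen$.
Along this line, \eqref{eq:stat} has $\nu$ solutions in Puiseux series,
\[
z^{(j)}_l(\ee)=\zeta^{(j)}_l\,\ee^{v^{(j)}_l}(1+o(1)),\qquad
\zeta^{(j)}\in\C_*^d,\quad \vv^{(j)}\in\Q^d .
\]

\begin{proposition}[heights from leading coefficients]\label{pr:puiseux}
We have $\rr\cdot\vv^{(j)}=0$ for all $j$. Up to order, the numbers $c_j(\rr)$
are the numbers $h_\rr(\zeta^{(j)})$.
\end{proposition}

\begin{proof}
As $\ee\downarrow0$, the height of the $j$th solution is
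$h_\rr(\zeta^{(j)})-(\rr\cdot\vv^{(j)})\log\ee+o(1)$. By
Proposition~\ref{pr:values}(ii), these heights converge to the finite numbers
$c_j(\rr)$.
\end{proof}

The points $\zeta^{(j)}$ are found by elimination and the Newton--Puiseux
algorithm, over the field generated by the coefficients of $Q$ and the
coordinates of $\rr$. No stratification is computed, and $\rr$ need not be
rational.

\subsubsection*{Computing the exponential rate}

\begin{corollary}[computability of the rate]\label{cor:decide}
There is an algorithm that takes $Q$ with algebraic coefficients, a torus
$T\subset\M$ with rational radii, and $\rr\in\Z^d\setminus\{0\}$, and returns
$e^{\tau(\rr)}$ as a real algebraic number. It therefore computes $\beta(\rr)$
exactly whenever $F$ generates, and in particular whenever $\sing$ is smooth.
\end{corollary}

\begin{proof}
After reducing to a full polynomial, Proposition~\ref{pr:puiseux} gives the
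algebraic numbers $e^c$ for $c\in K(\rr)$. The sets $\M$, $T$ and
$\M_{<c}=\{\zz\in\M:|\zz^{\rr}|>e^{-c}\}$ are semialgebraic over the real
algebraic numbers, so they can be triangulated simultaneously by an
algorithm~\cite{BPR}. Linear algebra then decides whether $[T]$ comes from
$H_d(\M_{<c})$. By Theorem~\ref{th:main}(i), $\tau(\rr)$ is the largest
$c\in K(\rr)$ for which it does not, or $-\infty$ if there is none.
\end{proof}

\section{Examples}\label{sec:ex}

The first two polynomials are taken from~\cite{BMP}. For both we use
$\rr=(1,1)$ and the line $(\yy,s)=(1,1,\ee)$.

\begin{example}[two attachments at infinity]
Let $Q=2+z_2-z_1(1+z_2)^2$. The curve $\sing$ is a sphere with four punctures,
so $\nu=2$. Equations~\eqref{eq:stat} become
\[
\ee z_2(1+z_2)=-2,\qquad z_1=\frac{2+z_2}{(1+\ee)(1+z_2)^2}.
\]
Both solutions have $z_2\to\infty$ and $z_1z_2\to1$, so $c_1=c_2=0$. There is
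no affine stationary point, yet $\chi(\M_{<t})$ jumps from $0$ to $2$ as $t$
passes $0$.
\end{example}

\begin{example}[a subdominant value that is not spurious]
Let $Q=1-z_1-z_2-z_1z_2^2$. Now $\sing$ is a sphere with five punctures and
$\nu=3$. The equations become
\[
\ee z_2^3+z_2^2+(2+\ee)z_2-1=0,\qquad z_1=\frac{z_2}{1-z_2^2}.
\]
Two solutions tend to $(1/2,-1\pm\sqrt2)$. The third has $z_2\sim-1/\ee$ and
$z_1z_2\to-1$. Hence
\[
c_1=\log(2\sqrt2+2),\qquad c_2=0,\qquad c_3=\log(2\sqrt2-2).
\]
The value $c_2$ comes from infinity and does not govern the power series
coefficients. It changes the topology all the same.
\end{example}

\begin{example}[irrational directions]
For $Q=1-z_1-z_2-z_3$, the only solution is $z_j=y_j/(y_1+y_2+y_3+s)$. With
$\rho=r_1+r_2+r_3$ and $0\log0=0$, we get
$c_1(\rr)=\rho\log|\rho|-\sum_j r_j\log|r_j|$. The solution escapes to infinity
when $\rho\, r_1r_2r_3=0$, for instance at $\rr=(1,\sqrt2,-1-\sqrt2)$, but its
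height stays continuous.
\end{example}

\begin{example}[limits of the theorems]\label{eg:product}
For $Q=(1-z_1)(1-z_2)$, the only solution is $z_j=y_j/(y_j+s)$. So $\nu=1$ and
$K(\rr)=\{0\}$ for all $\rr$.

Take $\rr=(1,0)$ and $a<0<b$. By the K\"unneth formula, the pair
$(\M_{<b},\M_{<a})$ has $H_1\cong\Z$ and $H_2\cong\Z^2$. Thus the inequality in
Theorem~\ref{th:main}(ii) can be strict, and attachments need not all have
dimension $d$.

Take $\rr=(1,1)$ and a small torus $T$. The power series coefficients of $1/Q$
all equal $1$, which forces $\tau(\rr)=0$. But $F=1/(1-z_1)+1/(1-z_2)$ has the
same denominator and $\beta(\rr)=-\infty$. So the hypothesis of
Theorem~\ref{th:rate}(ii) cannot be omitted.
\end{example}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Let $X$ be a smooth irreducible locally closed subvariety of $\C_*^N$, of
dimension $n$. Write $\xx$ for the coordinates and $\xi=\log|\xx|\in\R^N$. For
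$\yy\in\C^N$ put $\omega_\yy=\sum_j y_j\,dx_j/x_j$, and set
\[
C_\xx=\{\yy:\omega_\yy\text{ vanishes on }T_\xx X\},\qquad
\Lambda_X=\{(\xx,\yy):\xx\in X,\ \yy\in C_\xx\}.
\]
The vector bundle $\Lambda_X$ is smooth and irreducible of dimension $N$. Fix
$\rr\in\R^N\setminus\{0\}$ and let $h=-\rr\cdot\xi$ on $X$. Since
$dh=-\re\omega_\rr$, the gradient for the induced metric satisfies
\begin{equation}\label{eq:grad}
|\nabla h(\xx)|=\dist(\rr,C_\xx).
\end{equation}
Let $K_X(\rr)$ be the set of finite limits of $h(\xx_k)$ along sequences
$(\xx_k,\yy_k)\in\Lambda_X$ with $\yy_k\to\rr$.

\subsection{Heights at infinity}

Take the closure of $\Lambda_X$ in $(\CP^1)^N\times\C^N$. By Hironaka's theorem
it has a resolution $\hL$, an isomorphism over $\Lambda_X$, in which the set
$D$ where some $x_j$ is $0$ or $\infty$ is a simple normal crossing divisor.
The coordinate $\yy$ defines a proper map $\pi:\hL\to\C^N$. If $X$ is closed,
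then $\hL\setminus D=\Lambda_X$. For each component $D_i$ of $D$, let
$\ww_i\in\Z^N\setminus\{0\}$ list the orders of $x_1,\dots,x_N$ along $D_i$.

\begin{lemma}\label{lem:compact}
\leavevmode
\begin{enumerate}[(i)]
\item $\ww_i\cdot\yy=0$ on $D_i$.
\item The function $H=-(\re\yy)\cdot\xi$ extends continuously to $\hL$. For
each $p\in\hL$, the function $-(\re\pi(p))\cdot\xi$ extends continuously to a
neighborhood of $p$, and takes the value $H(p)$ at $p$.
\item $H$ is constant on each connected component of each fiber of $\pi$.
\end{enumerate}
Consequently $K_X(\rr)=H(\pi^{-1}(\rr))$ is finite and has closed graph, and
$h(\xx_k)$ is bounded whenever $(\xx_k,\yy_k)\in\Lambda_X$ and $\yy_k\to\rr$.
\end{lemma}

\begin{proof}
Choose local coordinates at $p$ in which the components of $D$ through $p$ are
$\{t_i=0\}$. Then $x_j=g_j\prod_i t_i^{w_{ij}}$ with $g_j$ holomorphic and
nonvanishing. The form $\sum_j y_j\,dx_j/x_j$ vanishes identically on
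$\Lambda_X$, so
\[
\sum_j y_j\frac{dg_j}{g_j}+\sum_i(\ww_i\cdot\yy)\frac{dt_i}{t_i}=0 .
\]
The coefficient of $dt_i$ shows that $\ww_i\cdot\yy$ is divisible by $t_i$,
which proves~(i). Next,
\[
H=-\sum_j(\re y_j)\log|g_j|-\sum_i\re(\ww_i\cdot\yy)\log|t_i| .
\]
The $i$th term of the second sum is $O(|t_i\log|t_i||)$, so $H$ extends
continuously. By~(i), $\ww_i\cdot\pi(p)=0$ for the indices $i$ in this sum.
Hence
\[
-(\re\pi(p))\cdot\xi=-\sum_j\re(\pi(p)_j)\log|g_j| .
\]
The right side is pluriharmonic near $p$, and it agrees with $H$ on the fiber
through $p$. This proves~(ii). Fibers are compact analytic sets, so the maximum
principle gives~(iii).

Since $\pi$ is proper, a sequence in $\Lambda_X$ with $\yy_k\to\rr$ has a
subsequence converging to some $p\in\pi^{-1}(\rr)$. Along it, $h\to H(p)$
by~(ii). Every such $p$ arises in this way, because $\Lambda_X$ is dense. The
fiber has finitely many components. The graph is closed because $\pi$ is proper
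and $H$ is continuous.
\end{proof}

For the rest of this subsection and in the next, assume that $X$ is closed and
is not invariant under a one-parameter subgroup of $\C_*^N$.

\begin{lemma}\label{lem:mult}
There is $\nu\ge1$ such that the vectors $\yy$ for which $\omega_\yy|_X$ has
exactly $\nu$ zeros, all nondegenerate, form a dense Zariski open set $\gen$.
As $\yy\to\rr$ in $\gen$, the values of $h$ at these zeros converge to numbers
$c_1\ge\dots\ge c_\nu$. These depend continuously on $\rr$, and
$K_X(\rr)=\{c_1,\dots,c_\nu\}$. Moreover, $\pi$ maps every neighborhood of a
component of $\pi^{-1}(\rr)$ onto a neighborhood of $\rr$.
\end{lemma}

\begin{proof}
Suppose $\pi$ is not dominant. Then each nonempty fiber of $\pi$ in $\Lambda_X$
is a closed subvariety of $\C_*^N$ of positive dimension. It is not compact, so
its closure in $\hL$ meets $D$. By Lemma~\ref{lem:compact}(i) and
irreducibility, $\pi(\Lambda_X)$ lies in a single hyperplane $\ww_i^\perp$.
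This says that the vector field $\sum_j w_{ij}x_j\,\partial/\partial x_j$ is
everywhere tangent to $X$, contrary to our assumption.

So $\pi$ is dominant, and its source and target have equal dimension. Remove
from $\C^N$ the images of $D$ and of the critical set of $\pi$, and call the
remainder $\gen$. It is dense and Zariski open, and over it $\pi$ is a covering
with $\nu\ge1$ sheets. A point $(\xx,\yy)\in\Lambda_X$ is regular for $\pi$
exactly when $\xx$ is a nondegenerate zero of $\omega_\yy|_X$.

Fix any $\yy_0$ and choose disjoint open neighborhoods $O_E$ of the components
$E$ of $\pi^{-1}(\yy_0)$. By properness, there is a ball $B$ about $\yy_0$ with
$\pi^{-1}(B)\subseteq\bigcup_E O_E$. The set $B\cap\gen$ is connected, so a
constant number $\mu(E)$ of sheets over it lie in $O_E$. We have
$\sum_E\mu(E)=\nu$, and $\mu(E)\ge1$ because $\pi^{-1}(\gen)$ is dense. In
particular, a fiber that contains $\nu$ regular points of $\Lambda_X$ contains
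nothing else, so $\gen$ is the set described in the statement. The map
$O_E\cap\pi^{-1}(B)\to B$ is proper with dense image, hence onto.

Now take $\yy_0=\rr$, and list each value $H(E)$ with multiplicity $\mu(E)$. By
Lemma~\ref{lem:compact}, this list is the limit of the values of $h$ on the
fiber over $\yy$, as $\yy\to\rr$ in $\gen$. It is also the limit of the values
of $H$ on that fiber. Since $H$ does not depend on $\rr$, the second
description shows that the ordered list is continuous in $\rr$.
\end{proof}

\subsection{The topology between two levels}

Rescale so that $|\rr|=1$. Fix $a<b$ outside $K_X(\rr)$, and let
$S=S(a,b)=\{\xx\in X:a<h(\xx)<b\}$. Put
\[
\xi^\perp=\xi-(\rr\cdot\xi)\rr,\qquad \kappa(t)=\frac1{(t-a)(b-t)},\qquad
\psi=\kappa(h)+\tfrac12|\xi^\perp|^2 .
\]
The function $\psi$ is positive and proper on $S$. At each point, $d\psi$ is
the real part of $\omega_\yy$ with $\yy=\xi^\perp-\kappa'(h)\rr$. Since
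$a,b\notin K_X(\rr)$, there is $\delta>0$ such that
\begin{equation}\label{eq:PS}
\dist(\rr,C_\xx)\ge2\delta\quad\text{whenever $h(\xx)$ is within $\delta$ of $a$ or $b$.}
\end{equation}
The key step is to perturb $\rr$ and use the \emph{imaginary} part of the
resulting form.

\begin{lemma}\label{lem:ends}
Let $\uu\in\R^N$ satisfy $|\uu-\rr|<\delta$ and $\ww_i\cdot\uu\ne0$ for all
$i$. Outside a compact subset of $S$, the forms $\im\omega_\uu$ and $d\psi$ are
linearly independent over $\R$ at every point.
\end{lemma}

\begin{proof}
Suppose they are dependent at points $\xx_k$ with $\psi(\xx_k)\to\infty$. A
complex linear form vanishes on $T_\xx X$ as soon as its real part does. So
there are real numbers $\alpha_k,\lambda_k$, not both zero, with
\[
\yy_k=i\alpha_k\uu+\lambda_k\xi_k^\perp-\lambda_k\kappa'(h(\xx_k))\,\rr\ \in\ C_{\xx_k}.
\]
The three summands are orthogonal in $\R^{2N}$, and
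$|\xi_k^\perp|+|\kappa'(h(\xx_k))|\to\infty$. Thus $\yy_k\ne0$ for large $k$.
We rescale so that $|\yy_k|=1$, and then $\lambda_k\to0$. Pass to a subsequence
on which the summands converge to $i\alpha\uu$, $\vv$ and $\gamma\rr$, and on
which $(\xx_k,\yy_k)\to p\in\hL$.

By Lemma~\ref{lem:compact}(ii), $(\vv+\gamma\rr)\cdot\xi_k$ is bounded. So is
$\rr\cdot\xi_k$, and $\vv\perp\rr$, so $\vv\cdot\xi_k^\perp$ is bounded.
Therefore $|\vv|^2=\lim\lambda_k\,\vv\cdot\xi_k^\perp=0$, and
\[
\pi(p)=(\gamma+i\alpha)\rr+i\alpha(\uu-\rr),\qquad \gamma+i\alpha\ne0 .
\]
If $h(\xx_k)$ accumulates at $a$ or $b$, then~\eqref{eq:PS} gives
$\dist(\pi(p),C_{\xx_k})\ge\delta|\gamma+i\alpha|$ for infinitely many $k$.
This contradicts $\yy_k\to\pi(p)$. Otherwise $\kappa'(h(\xx_k))$ is bounded, so
$\gamma=0$ and $|\xi_k^\perp|\to\infty$. Then $p\in D$ and
$\pi(p)=i\alpha\uu$ with $\alpha\neq0$. This contradicts
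Lemma~\ref{lem:compact}(i).
\end{proof}

For rational $\uu$, choose a positive integer $q$ with $q\uu\in\Z^N$, and let
$\phi=\arg\xx^{q\uu}:X\to\R/2\pi\Z$. Let $\cL$ be the local system with fiber
$\Q(\mathsf t)$ associated with the infinite cyclic cover pulled back by
$\phi$. Here $\mathsf t$ is the deck transformation that lowers the lift of
$\phi$ by $2\pi$.

\begin{lemma}\label{lem:slab}
Let $m=\#\{j:a<c_j<b\}$. Then $S$ has finite homotopy type and
$\chi(S)=(-1)^nm$. If $\uu\in\gen$ is rational, lies on no $\ww_i^\perp$, and
is close enough to $\rr$, then $H_k(S;\cL)$ vanishes for $k\ne n$ and has
dimension $m$ for $k=n$.
\end{lemma}

\begin{proof}
Such vectors $\uu$ exist arbitrarily close to $\rr$. By Lemma~\ref{lem:mult},
$d\phi=q\im\omega_\uu$ has exactly $m$ zeros in $S$. Near each, $\phi$ is the
imaginary part of a holomorphic function with a nondegenerate critical point,
so it has Morse index $n$.

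Choose $R$ so that the independence in Lemma~\ref{lem:ends} holds on
$\{\psi\ge R-1\}$. Then $W=\{\psi\le R\}$ is a compact manifold with boundary
and a deformation retract of $S$. Let $\phi_1=\phi+\Psi(\psi)$, where $\Psi$ is
smooth and vanishes on $(-\infty,R-1]$. Take $\Psi'(R)$ so large that
$\nabla\phi_1$ points outward along $\partial W$. By independence, $d\phi_1$
has no zeros on $\{\psi\ge R-1\}$. Its zeros in $W$ are therefore the $m$ zeros
of $d\phi$, and the Poincar\'e--Hopf theorem gives $\chi(W)=(-1)^nm$.

On the cyclic cover $\widetilde W$, the map $\phi_1$ lifts to a proper real
function. Its downward gradient points inward along the boundary, and all its
critical points have index $n$. If $\widetilde W_-$ is a regular sublevel set,
Morse theory gives $H_k(\widetilde W,\widetilde W_-)=0$ for $k\ne n$. Lift a
finite triangulation of $W$. Then $\widetilde W_-$ lies in a subcomplex
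$\bigcup_{j\ge0}\mathsf t^jW_0$ with $W_0$ finite. The rational homology of
this subcomplex is finitely generated over $\Q[\mathsf t]$, and it maps onto
$H_k(\widetilde W;\Q)$ for $k\neq n$. A $\Q[\mathsf t^{\pm1}]$-module that is
finitely generated over $\Q[\mathsf t]$ is torsion. Hence $H_k(W;\cL)=0$ for
$k\ne n$, and the Euler characteristic gives the remaining dimension.
\end{proof}

\subsection{Completion of the proofs}\label{ss:end}

Take $N=d+1$ and let $X=\{(\zz,Q(\zz)):\zz\in\M\}$. This is a smooth closed
subvariety of $\C_*^{d+1}$ isomorphic to $\M$. The condition $(\yy,s)\in C_\xx$
is exactly~\eqref{eq:stat}, so $K(\rr)=K_X((\rr,0))$. The variety $X$ is
invariant under the subgroup with weights $(\ww,w_{d+1})\neq0$ if and only if
$\ww\cdot\theta Q=w_{d+1}Q$. Such weights exist if and only if $Q$ is not full.
Proposition~\ref{pr:values} now follows from Lemmas~\ref{lem:compact}
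and~\ref{lem:mult}.

If $Q$ is not full, multiply it by a monomial and change coordinates so that it
is a full polynomial in $z_1,\dots,z_e$ with $e<d$. This does not affect
$K(\rr)$, and now $\M=\M'\times\C_*^{d-e}$. If $r_j\ne0$ for some $j>e$, there
are no stationary sequences, and $\M_{<t}\simeq\M'\times\C_*^{d-e-1}\times\C_*$
for all $t$. Otherwise $K(\rr)$ is the corresponding set for $\M'$, and
$\M_{<t}=\M'_{<t}\times\C_*^{d-e}$.

\begin{proof}[Proof of conclusion (ii) and of the implications
(a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)]
Let $J$ be an open interval that misses $K(\rr)$. By~\eqref{eq:grad},
$|\nabla h|$ is bounded away from zero over each compact subinterval of $J$.
The metric on $X$ is complete. So the trajectories of $\nabla h/|\nabla h|^2$
exist as long as the height stays in $J$, and they trivialize $h$ over $J$.
Since $K(\rr)$ is finite, this proves (a)$\Rightarrow$(b). The implications
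(b)$\Rightarrow$(c)$\Rightarrow$(d) are immediate.

Now let $Q$ be full. Lowering $a$ and $b$ slightly changes neither the homotopy
types nor the counts in~(ii), so assume $a,b\notin K(\rr)$. If $a_0$ is less
than $b$ and than all of $K(\rr)$, then $\M_{<b}\simeq S(a_0,b)$.
Lemma~\ref{lem:slab} shows that $\M_{<b}$ has finite homotopy type and gives
its Euler characteristic.

Choose $a'<a$ with $[a',a]\cap K(\rr)=\emptyset$, and apply
Lemma~\ref{lem:slab} to $S(a',b)$ and $S(a',a)$ with the same $\uu$. The second
space has no homology with coefficients in $\cL$. By excision,
\[
\dim H_d(\M_{<b},\M_{<a};\cL)=\dim H_d(S(a',b);\cL)=\#\{j:a<c_j<b\}.
\]
The left side is computed from a finite free complex over
$\Q[\mathsf t^{\pm1}]$. Setting $\mathsf t=1$ in this complex computes rational
homology, and can only lower the ranks of the differentials. This gives the
inequality in~(ii).
\end{proof}

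\begin{proof}[Proof of (d)$\Rightarrow$(a)]
For full $Q$ this follows from~(ii). In general, suppose $K(\rr)$ meets
$[a,b)$. With the notation above, $H_e(\M'_{<b},\M'_{<a})$ has positive rank.
By the K\"unneth formula, so does $H_d(\M_{<b},\M_{<a})$.
\end{proof}

\begin{proof}[Proof of conclusion (iii)]
Take $0<\ee<\min(\delta,\delta^2/4,b-c)$. The flow above retracts $\M_{\le b}$
onto $\M_{\le c+\ee}$. Let $\varphi:[0,\infty)\to[0,1]$ be smooth, equal to $0$
on $[0,\delta/2]$ and to $1$ on $[\delta,\infty)$. Follow the vector field
$-\varphi(|\nabla h|)\nabla h/|\nabla h|^2$ for time $2\ee$. Its norm is at
most $2/\delta$, so it is complete, and it never increases $h$.

By~\eqref{eq:grad}, $\cU_\delta=\{|\nabla h|<\delta\}$. A trajectory that
avoids $\cU_\delta$ ends at height at most $c-\ee$. Any other trajectory ends
within distance $4\ee/\delta<\delta$ of $\cU_\delta$, at height at most
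$c+\ee$. In both cases it ends in $\M_{<c}\cup\nbd_\delta(c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:compare}]
Part~(i) is Lemma~\ref{lem:compact} applied to each component of each stratum.

For~(ii), we use the theorem that a complex Whitney stratification in which
$\{Q=0\}$ is a union of strata satisfies Thom's condition
$a_Q$~\cite{BMM,Par}. That is, if $\zz_k\in\M$ tend to a point $\zz$ of a
stratum $\Sigma\subseteq\sing$, then any limit of multiples of $dQ(\zz_k)$
vanishes on $T_\zz\Sigma$. So $(\zz,\yy)\in\Lambda_0$ implies that
$\yy\cdot d\log\zz$ vanishes on the tangent space to the stratum of $\zz$.

It remains to show the following. Given a stationary sequence with heights
tending to $c$, there are $(\zz_k,\yy_k)\in\Lambda_0$ with $\yy_k\to\rr$ and
$h(\zz_k)\to c$. Moreover, the $\zz_k$ can be chosen to leave every compact set
if the given sequence is not confined to one. By the product decomposition, we
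may assume that $Q$ is full.

Let $E$ be a component of $\pi^{-1}(\rr,0)$ containing a limit point of the
given sequence, so that $H(E)=c$. Choose $\yy_k\to\rr$ with
$\ww_i\cdot(\yy_k,0)\neq0$ for every $\ww_i$ whose first $d$ coordinates are
not all zero. By Lemma~\ref{lem:mult}, there are points
$p_k\in\pi^{-1}(\yy_k,0)$ approaching $E$. By Lemma~\ref{lem:compact}(i), the
functions $z_1,\dots,z_d$ are finite and nonzero at $p_k$. Their values define
$\zz_k\in\C_*^d$ with $(\zz_k,\yy_k)\in\Lambda_0$, and $h(\zz_k)\to c$ by
Lemma~\ref{lem:compact}(ii).

If the given sequence is not confined to a compact set, choose $E$ so that its
image $\zz(E)\subset(\CP^1)^d$ is not contained in $\C_*^d$. If $\zz(E)$ misses
$\C_*^d$, then the $\zz_k$ leave every compact set. Otherwise the connected set
$\zz(E)$ meets $\C_*^d$ in a noncompact set of affine stationary points of
height $c$, and we use these points instead.

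For~(iii), near $\zz\in\sing$ write $Q=gf^l$, with $g$ nonvanishing and
$df\ne0$. Let $\zz_k\to\zz$ in $\M$ and $s_k=-\lambda f(\zz_k)/l$. Then
$-s_k\theta Q(\zz_k)/Q(\zz_k)\to\lambda\,\theta f(\zz)$. So $\Lambda_0$
contains the whole conormal bundle of $\sing$, and a diagonal argument gives
$\Kstr(\rr)\subseteq K(\rr)$.
\end{proof}

\section{Proof of Theorem~\ref{th:rate}}\label{sec:rate}

For $G\in\cA$, put $\ell(G)=(2\pi i)^{-d}\int_TG\,d\zz/\zz$ and
$a_\nn(G)=\ell(\zz^{-\nn}G)$. Stokes' theorem gives $\ell(\theta_jG)=0$. Hence,
for an operator $L=\sum_\mm\zz^\mm q_\mm(\theta)\in\cD$,
\begin{equation}\label{eq:rec}
a_\nn(LG)=\sum_\mm q_\mm(\nn-\mm)\,a_{\nn-\mm}(G).
\end{equation}
The function $\beta$ is positively homogeneous of degree one, upper
semicontinuous, and bounded above by a multiple of $|\rr|$.

The next lemma is a maximum principle for recurrences, a discrete counterpart
of the exponential decay estimates for elliptic equations. It uses Ginzburg's
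theorem~\cite[Theorem~3.2]{Gin}: the characteristic variety of the
$\cD$-module $\cA$ is the limit, as $s\to0$, of the graphs of $s\,d\log Q$. In
logarithmic coordinates on the cotangent bundle, this limit is $\Lambda_0$.

\begin{lemma}\label{lem:touch}
Suppose that $\beta(\rr)>-\infty$, and that for some $\xi\in\R^d$,
\begin{equation}\label{eq:touch}
\beta(\rr')\le\beta(\rr)-\xi\cdot(\rr'-\rr)+o(|\rr'-\rr|)\qquad\text{as }\rr'\to\rr .
\end{equation}
Then there is an affine stationary point $\zz$ with $\log|\zz|=\xi$ and
$h_\rr(\zz)=\beta(\rr)$.
\end{lemma}

\begin{proof}
Taking $\rr'=(1\pm\ee)\rr$ and using homogeneity gives
$\beta(\rr)=-\xi\cdot\rr$. So it suffices to find an affine stationary point on
the torus $T_\xi=\{\log|\zz|=\xi\}$. Suppose there is none.

The characteristic variety of $\cD F\subseteq\cA$ lies in $\Lambda_0$. Hence
there are finitely many operators $L_i$ annihilating $F$ whose principal
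symbols $\sigma_i(\zz,\rr)$ have no common zero on $T_\xi$. After multiplying
them on the left by powers of $\rr\cdot\theta$, we may assume that they have a
common order $l$. The functions $\overline{\sigma_i}/\sum_j|\sigma_j|^2$ are
smooth on $T_\xi$, so their Fourier series converge absolutely. Truncating
these series gives $g_i\in\cR$ with
\[
1-\sum_ig_i(\zz)\sigma_i(\zz,\rr)=\sum_\mm e_\mm\zz^\mm,\qquad
\sum_\mm|e_\mm|e^{\mm\cdot\xi}<\tfrac14 .
\]
Apply~\eqref{eq:rec} to $\sum_ig_iL_i$, which annihilates $F$, and divide by
$\lambda^l$. Put $b_\nn=|a_\nn|e^{\nn\cdot\xi}$. We obtain constants
$\eta>0$ and $M\ge1$ such that
\[
b_\nn\le\tfrac12\max_{|\mm|\le M}b_{\nn-\mm}
\]
whenever $\lambda$ is large and $|\nn/\lambda-\rr|\le\eta$.

Take $\lambda_k\to\infty$ and $\nn_k/\lambda_k\to\rr$ with
$\lambda_k^{-1}\log|a_{\nn_k}|\to\beta(\rr)$. For small $t>0$, apply the last
inequality $\lfloor t\lambda_k\rfloor$ times, starting from $\nn_k$. This
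yields $\nn_k'$ with $|\nn'_k-\nn_k|\le Mt\lambda_k$ and
$b_{\nn'_k}\ge2^{\lfloor t\lambda_k\rfloor}b_{\nn_k}$. A limit point $\rr'$ of
$\nn_k'/\lambda_k$ satisfies
\[
|\rr'-\rr|\le Mt,\qquad
\beta(\rr')+\xi\cdot\rr'\ge\beta(\rr)+\xi\cdot\rr+t\log2 .
\]
As $t\downarrow0$, this contradicts~\eqref{eq:touch}.
\end{proof}

\begin{proof}[Proof of conclusion (i)]
Estimating~\eqref{eq:cauchy} on a fixed compact cycle in $\M_{<t}$ gives
$\beta(\rr)\le t$. Hence $\beta\le\tau$. By Theorem~\ref{th:main}(i), a finite
value of $\tau(\rr)$ lies in $K(\rr)$.

Suppose $\beta(\rr)>-\infty$. We use the penalization device from the theory of
viscosity solutions. Let $\rr_k$ maximize $\beta(\rr')-k|\rr'-\rr|^2$ over the
closed ball of radius $|\rr|/2$ about $\rr$. Then $\rr_k\to\rr$ and
$\beta(\rr_k)\ge\beta(\rr)$, so $\beta(\rr_k)\to\beta(\rr)$ by semicontinuity.
For large $k$, condition~\eqref{eq:touch} holds at $\rr_k$ with
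$\xi=-2k(\rr_k-\rr)$. Lemma~\ref{lem:touch} gives $\beta(\rr_k)\in K(\rr_k)$.
The graph of $K$ is closed, so $\beta(\rr)\in K(\rr)$.
\end{proof}

For conclusion~(ii) we need two theorems of Grothendieck~\cite{Gro}. First, the
cohomology of a smooth affine variety is computed by algebraic forms. Thus each
class in $H^d(\M;\C)$ is represented by $G\,d\zz/\zz$ with $G\in\cA$. Second,
let $\Delta$ be a hypersurface in a complex manifold $Y$, and let
$j:Y\setminus\Delta\to Y$ be the inclusion. Then the complex of sheaves
$\Omega_Y^\bullet(*\Delta)$ of meromorphic forms with poles on $\Delta$ is
quasi-isomorphic to $Rj_*\C$.

\begin{proof}[Proof of conclusion (ii)]
Rescale so that $|\rr|=1$, and let $\beta(\rr)<t'<t$. We must show that
$\tau(\rr)\le t$.

\smallskip\noindent\emph{Step 1: a bound on all coefficients.}
For large $R$, put
\[
B_R=\{\xi\in\R^d:|\xi|\le R,\ -\rr\cdot\xi\le t'\},\qquad
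\Phi_R(\vv)=\max_{\xi\in B_R}(-\vv\cdot\xi).
\]
Then $\Phi_R(\rr)=t'$, while $\Phi_R(\vv)\uparrow\infty$ as $R\to\infty$ for
every other unit vector $\vv$. The open sets $\{\beta<\Phi_R\}$ increase with
$R$ and cover the unit sphere. So we can fix $R$ with $\beta<\Phi_R$ on the
whole sphere. By~\eqref{eq:rec}, the rate of any $G\in\cD F=\cA$ is at most
$\beta$ in every direction. Hence each $G\in\cA$ satisfies
\begin{equation}\label{eq:bound}
|a_\nn(G)|\le M_G\,e^{\Phi_R(\nn)}\qquad(\nn\in\Z^d)
\end{equation}
for some constant $M_G$.

\smallskip\noindent\emph{Step 2: extending $\ell$.}
Let $Z=\{\zz:\log|\zz|\in B_R\}$, and let $\cO(Z)$ be the ring of functions
holomorphic near $Z$. Each $g\in\cO(Z)$ has a Laurent series
$\sum_\mm g_\mm\zz^\mm$ with $|g_\mm|\le Me^{-\Phi_R(-\mm)-\ee|\mm|}$ for some
$M,\ee>0$. By~\eqref{eq:bound}, the series
\[
\tilde\ell(g\otimes G)=\sum_\mm g_\mm\,\ell(\zz^\mm G)
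\]
converges absolutely. It defines a linear functional on
$\cB=\cO(Z)\otimes_\cR\cA=\cO(Z)[1/Q]$ that extends $\ell$. Moreover,
\[
\tilde\ell(\theta_j(g\otimes G))=\sum_\mm g_\mm\,\ell(\theta_j(\zz^\mm G))=0 .
\]

\smallskip\noindent\emph{Step 3: comparison.}
Take $Y=\C_*^d$ and $\Delta=\sing$. The compact set $Z$ has a basis of Stein
neighborhoods, and $\Omega^p_Y(*\Delta)$ is a direct limit of coherent sheaves.
So these sheaves have no higher cohomology on $Z$. The forms $dz_j/z_j$
trivialize them, and therefore
\begin{equation}\label{eq:deRham}
\mathbb H^d(Z,Rj_*\C)\cong\cB\Big/\sum_j\theta_j\cB .
\end{equation}
Suppose the class of $G\,d\zz/\zz$, with $G\in\cA$, restricts to zero in
$H^d(\M_{<t};\C)$. Since $Z\subset\{h<t\}$, it also vanishes
in~\eqref{eq:deRham}. Step~2 then gives $\ell(G)=0$.

Thus $[T]$ is annihilated by the kernel of $H^d(\M;\C)\to H^d(\M_{<t};\C)$. By
duality, it lies in the image of $H_d(\M_{<t};\C)$. Its image in
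$H_d(\M,\M_{<t})$ is then torsion, hence zero by~\eqref{eq:AN}. So
$\tau(\rr)\le t$.

\smallskip\noindent\emph{Integer directions.}
Return to the original scaling, and let $\rr$ be a primitive integer vector.
After a monomial change of coordinates, $\rr=(1,0,\dots,0)$. The supremum in
the statement is at most $\beta(\rr)$. Suppose it is less than $t'$, and let
$t>t'$. Fix $R$ larger than $e^{-t'}$ and than $|z_1|$ on $T$. Using
\eqref{eq:rec} for the first estimate, every $G\in\cA$ satisfies
\[
|\ell(z_1^{-k}G)|\le M_Ge^{t'k},\qquad |\ell(z_1^kG)|\le M_GR^k\qquad(k\ge0).
\]
Let $A$ be the annulus $e^{-t'}\le|z_1|\le R$. Expanding in $z_1$ alone,
Step~2 extends $\ell$ to $\cB=\cO(A)\otimes_{\C[z_1^{\pm1}]}\cA$, and the
extension vanishes on each $\theta_j\cB$.

Now take $Y=\C_*\times(\CP^1)^{d-1}$, $\Delta=Y\setminus\M$ and
$Z=A\times(\CP^1)^{d-1}$. Let $\partial=Y\setminus\C_*^d$, and let $l$ exceed
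the absolute value of every exponent in $Q$. The sheaf $\cO_Y(*\Delta)$ is the
increasing union of the line bundles $Q^{-k}\cO_Y(kl\,\partial)$. Each of these
is isomorphic to the pullback of an ample bundle on $(\CP^1)^{d-1}$. By the
K\"unneth formula, $\cO_Y(*\Delta)$ has no higher cohomology on $Z$, and its
space of sections is $\cB$. So~\eqref{eq:deRham} holds again, and Step~3 gives
$\tau(\rr)\le t$.
\end{proof}

\begin{proof}[Proof of conclusion (iii)]
Let $\sing$ be smooth. The module $\cD F$ contains $P\neq0$, and $\cR$ is a
simple $\cD$-module, so $\cR\subseteq\cD F$. The components of $\sing$ are
disjoint. Hence $\cA/\cR$ is the direct sum of the modules $\cR[1/Q_i]/\cR$,
where $Q_i$ runs over the distinct irreducible factors of $Q$. These modules
have different supports, and they are simple by Kashiwara's
equivalence~\cite[Section~1.6]{HTT}. Since $P$ and $Q$ are coprime, $F$ has a
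nonzero image in each of them. So $F$ generates.

Finally, let $b$ be the Bernstein--Sato polynomial of $Q_0$ on $\C_*^d$, so
that $b(s)Q_0^s\in\cD[s]Q_0^{s+1}$. By a theorem of
Saito~\cite[Theorem~0.4]{Saito}, every root of $b$ other than $-1$ lies in the
open interval $(-d,0)$. Therefore $Q_0^{-l}\in\cD Q_0^{-l+1}$ for every integer
$l>\max(1,d-1)$. It follows that $Q_0^{-k}$ generates for $k\ge\max(1,d-1)$.
\end{proof}

\begin{thebibliography}{BMM94}\small

\bibitem[AN62]{AN} A.~Andreotti and R.~Narasimhan. A topological property of
Runge pairs. \emph{Ann. of Math.} 76 (1962), 499--509.

\bibitem[ABG73]{ABG} M.~Atiyah, R.~Bott and L.~G{\aa}rding. Lacunas for
hyperbolic differential operators with constant coefficients, II.
\emph{Acta Math.} 131 (1973), 145--206.

\bibitem[BMP19]{BMPlac} Y.~Baryshnikov, S.~Melczer and R.~Pemantle. Asymptotics
of multivariate sequences in the presence of a lacuna. arXiv:1905.04174.

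\bibitem[BMP22]{BMP} Y.~Baryshnikov, S.~Melczer and R.~Pemantle. Stationary
points at infinity for analytic combinatorics. \emph{Found. Comput. Math.} 22
(2022). arXiv:1905.05250.

\bibitem[BPR06]{BPR} S.~Basu, R.~Pollack and M.-F.~Roy. \emph{Algorithms in
Real Algebraic Geometry}, second edition. Springer, 2006.

\bibitem[BMM94]{BMM} J.~Brian\c{c}on, P.~Maisonobe and M.~Merle. Localisation
de syst\`emes diff\'erentiels, stratifications de Whitney et condition de Thom.
\emph{Invent. Math.} 117 (1994), 531--550.

\bibitem[DHP11]{DHP} T.~DeVries, J.~van der Hoeven and R.~Pemantle. Automatic
asymptotics for coefficients of smooth, bivariate rational functions.
arXiv:1108.1209.

\bibitem[DJ21]{DJ} S.~T.~Dinh and Z.~Jelonek. Thom isotopy theorem for
nonproper maps and computation of sets of stratified generalized critical
values. \emph{Discrete Comput. Geom.} 65 (2021).

\bibitem[Est13]{Esterov} A.~Esterov. The discriminant of a system of equations.
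\emph{Adv. Math.} 245 (2013). arXiv:1110.4060.

\bibitem[FK00]{FK} J.~Franecki and M.~Kapranov. The Gauss map and a noncompact
Riemann--Roch formula for constructible sheaves on semiabelian varieties.
\emph{Duke Math. J.} 104 (2000), 171--180.

\bibitem[Gil22]{Gillen} S.~Gillen. Critical points at infinity for hyperplanes
of directions. arXiv:2210.05748.

\bibitem[Gin86]{Gin} V.~Ginzburg. Characteristic varieties and vanishing
cycles. \emph{Invent. Math.} 84 (1986), 327--402.

\bibitem[Gro66]{Gro} A.~Grothendieck. On the de Rham cohomology of algebraic
varieties. \emph{Publ. Math. IH\'ES} 29 (1966), 95--103.

\bibitem[HL84]{HL} H\`a Huy Vui and L\^e D\~ung Tr\'ang. Sur la topologie des
polyn\^omes complexes. \emph{Acta Math. Vietnam.} 9 (1984), 21--32.

\bibitem[HTT08]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki. \emph{$D$-Modules,
Perverse Sheaves, and Representation Theory}. Birkh\"auser, 2008.

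\bibitem[Huh13]{Huh} J.~Huh. The maximum likelihood degree of a very affine
variety. \emph{Compos. Math.} 149 (2013), 1245--1266.

\bibitem[LMW17]{LMW} Y.~Liu, L.~Maxim and B.~Wang. Topology of subvarieties of
complex semi-abelian varieties. arXiv:1706.07491.

\bibitem[MH25]{MH} S.-J.~Matsubara-Heo. Hypergeometric discriminants.
arXiv:2505.13163.

\bibitem[MS19]{MS} S.~Melczer and B.~Salvy. Effective coefficient asymptotics
of multivariate rational functions via semi-numerical algorithms for polynomial
systems. arXiv:1905.04187.

\bibitem[Par93]{Par} A.~Parusi\'nski. Limits of tangent spaces to fibres and
the $w_f$ condition. \emph{Duke Math. J.} 72 (1993), 99--108.

\bibitem[PWM24]{PWM} R.~Pemantle, M.~C.~Wilson and S.~Melczer. \emph{Analytic
Combinatorics in Several Variables}, second edition. Cambridge University
Press, 2024.

\bibitem[Rab97]{Rabier} P.~Rabier. Ehresmann fibrations and Palais--Smale
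conditions for morphisms of Finsler manifolds. \emph{Ann. of Math.} 146 (1997),
647--691.

\bibitem[Sai94]{Saito} M.~Saito. On microlocal $b$-function. \emph{Bull. Soc.
Math. France} 122 (1994), 163--184.

\bibitem[SV21]{SV} A.-L.~Sattelberger and R.~van der Veer. Maximum likelihood
estimation from a tropical and a Bernstein--Sato perspective. arXiv:2101.03570.

\end{thebibliography}

\end{document}
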